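\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\Nbhd}{\boldsymbol{N}}
\newcommand{\markdef}[1]{\textbf{#1}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\setlist[enumerate]{label={\upshape(\roman*)},leftmargin=2pc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Borel equivalence relations at singular cardinals]{Borel equivalence relations with classes of size $\lambda$ at singular cardinals of countable cofinality}
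\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be an uncountable strong limit cardinal of countable cofinality. We prove the Lusin-Novikov theorem for $\lambda$-Borel sets with sections of size at most $\lambda$, conjectured by Dimonte and Motto Ros. We then classify up to isomorphism all $\lambda$-Borel equivalence relations with classes of size at most $\lambda$: the only invariants are smoothness and the number of classes of each size. All these relations embed into the relation $E_0$ of eventual equality, and $E_0$ embeds into all the non-smooth ones.

Whether there is any non-smooth one depends on large cardinals. If $0^\sharp$ does not exist, then $E_0$ has a $\lambda$-Borel transversal for every such $\lambda$, while its non-smoothness at $\aleph_\omega$ is equiconsistent with a measurable cardinal. Whenever $E_0$ is not smooth, Silver's dichotomy holds for all $\lambda$-Borel equivalence relations.
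\end{abstract}

\maketitle

\section{Introduction}

\subsection{Countable equivalence relations and their generalizations}

The theory of countable Borel equivalence relations rests on the Lusin-Novikov theorem~\cite[Theorem 18.10]{Kec}, by which a Borel set with countable sections splits into countably many Borel graphs. It follows that every such relation is induced by a countable group. Eventual equality $E_0$ is the least non-smooth one~\cite{HKL}, the relations reducible to it are completely classified~\cite{DJK}, and above it lie continuum many pairwise incomparable relations~\cite{AK}. It is natural to ask what happens to this picture when $\omega$ is replaced by an uncountable cardinal. Three lines of research are relevant here.

\smallskip

(A) For regular $\kappa=\kappa^{<\kappa}$, Friedman, Hyttinen and Kulikov~\cite{FHK} showed that the orbit relations of groups of size $\kappa$ reduce to the generalized $E_0$. However, they also showed that a relation with small classes need not come from such a group. The $G_0$-dichotomy, a standard route to the Lusin-Novikov theorem, is false in this setting~\cite{CS}.

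\smallskip

(B) For a strong limit $\lambda>\omega$ of countable cofinality, Dimonte and Motto Ros~\cite{DMR} developed a theory much closer to the classical one. They obtained uniformization and Feldman-Moore theorems for countable and for compact sections. At the end of~\cite[Section 6.1]{DMR} they conjecture that uniformization extends to sections of size $\lambda$, and identify the lack of a suitable notion of Baire category as the obstacle.

\smallskip

(C) Large cardinals can replace Baire category. Shelah~\cite{Sh04} studied definable equivalence relations on $\pre{\omega}{\lambda}$ that separate any two sequences differing in exactly one place. He showed that they have perfectly many classes if $\lambda$ is a limit of measurable cardinals, and consistently if $\lambda=\aleph_\omega$, and he found counterexamples in $L$ in the absence of Erd\H{o}s cardinals. For limits of measurable cardinals, a Baire property is studied in~\cite{DIL}, and Silver's dichotomy for $\lambda$-coanalytic relations was announced by Dimonte and Shi~\cite{DS}.

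\smallskip

We confirm the conjecture in (B), and use it to determine the whole theory of $\lambda$-Borel equivalence relations with classes of size at most $\lambda$.

\subsection{Setup and main results}

We work in $\ZFC$. Throughout, $\lambda>\omega$ is a strong limit cardinal of countable cofinality, and $(\lambda_n)_{n\in\omega}$ is a strictly increasing sequence of uncountable regular cardinals cofinal in it. Let $C=\prod_{n}\lambda_n$, and let $E_0$ be eventual equality on $C$. A $\lambda$-Borel equivalence relation on a standard $\lambda$-Borel space is \markdef{locally $\lambda$} if all its classes have size at most $\lambda$. It is \markdef{smooth} if it is $\lambda$-Borel reducible to equality on some standard $\lambda$-Borel space.

After the preliminaries of Section~\ref{sec:prelim}, the paper is organized as follows.

\medskip\noindent
\textbf{Section~\ref{sec:unif}.} We prove the conjecture, in a form covering $\lambda$-analytic sets.

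\begin{theorem}\label{thm:A}
Let $X,Y$ be standard $\lambda$-Borel spaces, and let $R\subseteq X\times Y$ be $\lambda$-analytic. Either $R$ is covered by $\lambda$-many $\lambda$-Borel graphs of partial functions, or some vertical section of $R$ has size $2^\lambda$. In particular, every $\lambda$-Borel set with sections of size at most $\lambda$ has a $\lambda$-Borel uniformization.
\end{theorem}

\noindent
\textbf{Section~\ref{sec:class}.} We classify the locally $\lambda$ relations. In contrast with the classical case, all the non-smooth ones are bi-embeddable.

\begin{theorem}\label{thm:B}
Let $E$ and $F$ be locally $\lambda$ equivalence relations.
\begin{enumerate}
\item $E$ is induced by a group of at most $\lambda$-many $\lambda$-Borel automorphisms, and $E$ embeds into $E_0$.
\item If $E$ is not smooth, then $E_0$ embeds into $E$.
\item $E$ and $F$ are $\lambda$-Borel isomorphic if and only if they are both smooth or both non-smooth, and they have the same number of classes of size $\kappa$ for every $\kappa\leq\lambda$.
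\end{enumerate}
\end{theorem}

\noindent
\textbf{Section~\ref{sec:smooth}.} It remains to decide whether $E_0$ is smooth. Classically there is no Borel Vitali set. The generalization of this fact turns out to be a large cardinal statement.

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item If $0^\sharp$ does not exist, then $E_0$, and hence every locally $\lambda$ equivalence relation, has a $\lambda$-Borel transversal.
\item If $\lambda$ is a limit of measurable cardinals, then $E_0$ is not smooth.
\item The statement ``$\aleph_\omega$ is strong limit and some locally $\aleph_\omega$ equivalence relation is not smooth'' is equiconsistent with the existence of a measurable cardinal.
\end{enumerate}
\end{theorem}

Part (ii) is implicit in the work recalled in (C), and we include it because its proof prepares that of (iii). The lower bound in (iii) relies on Koepke's theorem on free subsets~\cite{Koe}.

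\medskip\noindent
\textbf{Section~\ref{sec:further}.} Each alternative has consequences for relations with arbitrary classes.

\begin{theorem}\label{thm:D}
\begin{enumerate}
\item If $E_0$ is smooth, then so is the union of any directed family of at most $\lambda$-many smooth equivalence relations on a standard $\lambda$-Borel space.
\item If $E_0$ is not smooth, then for every $\lambda$-Borel equivalence relation $E$ with more than $\lambda$-many classes on a $\lambda$-Polish space $X$ there is a continuous map $C\to X$ sending distinct points to $E$-inequivalent points.
\end{enumerate}
\end{theorem}

\section{Notation and terminology}\label{sec:prelim}

We follow~\cite{DMR}. A space is $\lambda$-Polish if it is completely metrizable of weight at most $\lambda$. Its $\lambda$-Borel sets are generated from the open sets by complements and unions of size $\lambda$, and its $\lambda$-analytic sets are the continuous images of $\lambda$-Polish spaces. \emph{From now on, ``Borel'', ``analytic'' and ``standard'' stand for ``$\lambda$-Borel'', ``$\lambda$-analytic'' and ``standard $\lambda$-Borel''.} An \markdef{embedding} of equivalence relations is an injective Borel reduction. A \markdef{partial transversal} is a set meeting each class at most once, and $[A]_E$ is the $E$-saturation of $A$.

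A set is \markdef{small} if its size is less than $\lambda$. The sets $D_n=\prod_{i<n}\lambda_i$ are small, and the sets $\Nbhd_s=\{x\in C\mid s\subseteq x\}$ for $s\in\bigcup_nD_n$ form a basis for $C$. Sets of size at most $\lambda$ are given the discrete topology. We use the following results from~\cite[Chapters 3--5]{DMR}.

\begin{fact}\label{fct:basic}
\begin{enumerate}
\item Borel subsets of standard spaces, and products of at most $\lambda$-many standard spaces, are standard. A standard space has size at most $\lambda$ or $2^\lambda=|C|$, and is determined up to Borel isomorphism by its size. Thus it is isomorphic to a Borel subset of $C$.
\item Every Borel subset of a $\lambda$-Polish space $X$ is a continuous injective image of a closed subset of $C$. Every analytic subset of $X$ is the projection of a closed subset of $X\times C$.
\item Analytic sets are closed under unions and intersections of size $\lambda$, and under Borel images and preimages. Injective Borel images of Borel sets are Borel. A function between standard spaces is Borel if and only if its graph is.
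\item \textup{(Novikov separation)} If at most $\lambda$-many analytic sets have empty intersection, then they have Borel supersets with empty intersection.
\item Disjoint analytic sets which are invariant for an analytic equivalence relation can be separated by an invariant Borel set.
\end{enumerate}
\end{fact}

The next observation has no classical counterpart, and will be used tacitly.

\begin{fact}\label{fct:small}
Let $I$ and $K$ be small, and let $f_i\colon X\to K$ be Borel for $i\in I$. Then $\pre{I}{K}$ is small, and $x\mapsto(f_i(x))_{i\in I}$ is Borel as a map into the discrete space $\pre{I}{K}$. Hence so is its composition with an arbitrary function.
\end{fact}

\section{Uniformizations for sets with sections of size $\lambda$}\label{sec:unif}

Call a subset of $C^2$ \markdef{negligible} if it is covered by $\lambda$-many Borel graphs of partial functions. Negligible sets are closed under unions of size $\lambda$, and each is contained in a Borel one.

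\begin{lemma}\label{lem:narrow}
Let $A\subseteq C^2$ be analytic, and let $\theta<\lambda$ be an infinite cardinal. Suppose that $|\{y\res m\mid (x,y)\in A\}|<\theta$ for all $x\in C$ and $m\in\omega$. Then $A$ is negligible.
\end{lemma}

\begin{proof}
For $t\in D_m$, the set $P_t=\{x\mid\exists y\in\Nbhd_t\,(x,y)\in A\}$ is analytic, and $\bigcap_{t\in S}P_t=\emptyset$ for every $S\subseteq D_m$ of size $\theta$. Apply Novikov separation to each such $S$, and let $Q_t$ be the intersection of all the resulting supersets of $P_t$ (or $C$, if there are none). Then $Q_t$ is Borel, and $K_m(x)=\{t\in D_m\mid x\in Q_t\}$ has size less than $\theta$ for all $x$.

The Borel set $B=\{(x,y)\mid\forall m\,(y\res m\in K_m(x))\}$ contains $A$. Define $c\colon B\to\pre{\omega}{\theta}$ by
\[
c(x,y)(m)=\ot\{t\in K_m(x)\mid t<_{\mathrm{lex}}y\res m\}.
\]
The map $c$ has small range and Borel fibers. Since $x$ and $c(x,y)$ determine $y$, each fiber is a graph.
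\end{proof}

The next proof uses large sets of configurations, as in Miller's approach to dichotomy theorems~\cite{Mil}. Our configurations are infinite, so their points need not split at a common finite level. For this reason, each point is given its own splitting level and is kept in all later configurations.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $X=Y=C$ and that $R$ is not negligible. Let $F\subseteq C^3$ be a closed set whose projection on the first two coordinates is $R$. We write the elements of $F$ as $z=(x,y,w)$, with matching decorations, and set $z\res\ell=(x\res\ell,y\res\ell,w\res\ell)$.

Let $T_n=\bigcup_{k\leq n}D_k$. A configuration $\bar z=(z_s)_{s\in T_n}\in\pre{T_n}{F}$ \markdef{avoids} $N\subseteq C^2$ if $(x_s,y_s)\notin N$ for all $s$. A set of configurations is \markdef{positive} if every negligible set is avoided by one of its members. If a positive set is a union of $\lambda$-many sets, then one of them is positive.

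We construct numbers $\ell_s$ for $s\in\bigcup_nT_n$ and positive Borel sets $\A_n\subseteq\pre{T_n}{F}$ such that, for all $\bar z\in\A_n$:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\bar z\res T_k\in\A_k$ for $k<n$, and all the $x_s$ are equal;
\item for $s\in T_n$, the value $z_s\res n$ does not depend on $\bar z$;
\item for $k<n$ and $s\in D_k$, the numbers $\ell_{s\conc i}$ ($i<\lambda_k$) have a common value $m_s>\ell_s$, the sequences $y_{s\conc i}\res m_s$ are pairwise distinct, and $z_{s\conc i}\res\ell_s=z_s\res\ell_s$.
\end{enumerate}
Start with $\ell_\emptyset=0$ and $\A_0=F$. Given $\A_n$, let $\mathcal B$ be the Borel set of those $\bar z\in\pre{T_{n+1}}{F}$ which satisfy (a) and (c) at stage $n+1$ for some choice of the numbers $m_s$, $s\in D_n$.

\setcounter{claim}{0}
\begin{claim}
$\mathcal B$ is positive.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that no member of $\mathcal B$ avoids the negligible Borel set $N$. Let $F'=\{z\in F\mid(x,y)\notin N\}$ and $\A'=\A_n\cap\pre{T_n}{F'}$. Let $W_\ell$ consist of those $z\in F'$ such that, for some $m$,
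\[
|\{y'\res m\mid z'\in F'\wedge x'=x\wedge z'\res\ell=z\res\ell\}|\geq\lambda_n.
\]
This set is analytic, as there are only $\lambda$-many subsets of the various $D_m$. No $\bar z\in\A'$ has $z_s\in W_{\ell_s}$ for all $s\in D_n$, since the witnesses would extend it to a member of $\mathcal B$ avoiding $N$. By Novikov separation, we can write $\A'$ as a union of Borel sets $\A'_s$, $s\in D_n$, such that $z_s\notin W_{\ell_s}$ whenever $\bar z\in\A'_s$.

For each $s\in D_n$ and each possible value $u$ of $z_s\res\ell_s$, Lemma~\ref{lem:narrow} applies with $\theta=\lambda_n$ to the analytic set
\[
\{(x_s,y_s)\mid\bar z\in\A'_s\wedge z_s\res\ell_s=u\}.
\]
So the union of $N$ with all these sets is negligible. No member of $\A_n$ avoids it, a contradiction.
\end{proof}

The possible values of $(m_s)_{s\in D_n}$ and $(z_s\res(n+1))_{s\in T_{n+1}}$ form a small set. Fixing them suitably gives a positive Borel set $\A_{n+1}\subseteq\mathcal B$, as required.

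Now pick $\bar z^n\in\A_n$ for each $n$. By (a) and (b), each sequence $(z^n_s)_{n\geq\lh(s)}$ converges to some $z_s\in F$. The limits have a common first coordinate $x$, and they still satisfy (c). Hence for every $b\in C$ the sequence $(z_{b\res k})_k$ converges to some $(x,y_b,w_b)\in F$, which agrees with $z_{b\res k}$ below $\ell_{b\res k}$. By (c), the map $b\mapsto y_b$ is an injection of $C$ into the section $R_x$.

Finally, if $R$ is Borel with sections of size at most $\lambda$, then $R=\bigcup_{\alpha<\lambda}G_\alpha$ for Borel graphs $G_\alpha$. Their domains are Borel, and we uniformize $R$ by using at each point the least available $\alpha$.
\end{proof}

Applying this to the inverse of the graph of a function, we get:

\begin{corollary}\label{cor:inverse}
A Borel map between standard spaces whose fibers have size at most $\lambda$ has Borel range and a Borel right-inverse.
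\end{corollary}

\section{Locally $\lambda$ equivalence relations}\label{sec:class}

In this section $E$ is a locally $\lambda$ equivalence relation on a standard space $X$, which we take to be a Borel subset of $C$.

\subsection{Basic properties}

\begin{proposition}\label{prop:FM}
$E$ is induced by a group $\Gamma$ of at most $\lambda$-many Borel automorphisms of $X$. In particular, saturations of Borel sets are Borel.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:A}, $E=\bigcup_{\alpha<\lambda}G_\alpha$ with each $G_\alpha$ a Borel graph. Consider the sets $G_\alpha\cap G_\beta^{-1}\cap(\Nbhd_s\times\Nbhd_t)$, where $s\neq t$ have the same length. They cover $E$ minus the diagonal, and each is the graph of a Borel bijection between disjoint Borel sets. Extend each of these bijections to an involution fixing all other points, and let $\Gamma$ be the group that they generate.
\end{proof}

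Fix such a group $\Gamma=\{\gamma_\alpha\mid\alpha<\lambda\}$, enumerated possibly with repetitions.

\begin{lemma}\label{lem:smooth}
The following are equivalent:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $E$ is smooth;
\item $E$ has a Borel selector, or equivalently a Borel transversal;
\item $X$ is a union of $\lambda$-many Borel partial transversals.
\end{enumerate}
These conditions hold whenever all $E$-classes are small.
\end{lemma}

\begin{proof}
If $f$ witnesses (1) and $g$ is a Borel right-inverse of $f$, then $g\circ f$ is a selector. Conversely, a selector witnesses (1). The translates of a transversal by $\Gamma$ witness (3). If the sets $T_\alpha$ witness (3), then $\bigcup_\alpha(T_\alpha\setminus[\bigcup_{\beta<\alpha}T_\beta]_E)$ is a Borel transversal.

Suppose that all classes are small. By Proposition~\ref{prop:FM}, the set $K_m(x)=\{y\res m\mid y\mathrel{E}x\}$ is a Borel function of $x$. The Borel sets $X^{(n)}=\{x\mid\forall m\,(|K_m(x)|<\lambda_n)\}$ cover $X$. Send each $x\in X^{(n)}$ to
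\[
\big(\ot\{t\in K_m(x)\mid t<_{\mathrm{lex}}x\res m\}\big)_{m\in\omega}\in\pre{\omega}{\lambda_n}.
\]
This map has small range, and its fibers are Borel partial transversals.
\end{proof}

In particular, the countable equivalence relations studied in~\cite[Section 6.1]{DMR} are all smooth.

Write $\Gamma$ as an increasing union of small subgroups $\Gamma_n$, with $\Gamma_0$ trivial. Let $F_n$ be the orbit relation of $\Gamma_n$. By Lemma~\ref{lem:smooth}, it has a Borel selector $\sigma_n$.

\begin{proposition}\label{prop:embed}
$E$ embeds into $E_0$.
\end{proposition}

\begin{proof}
(Compare with~\cite[Theorem 7.1]{DJK} and~\cite{FHK}.) Let $g_n(x)$ be the first element of $\Gamma_{n+1}$ sending $\sigma_{n+1}(x)$ to $\sigma_n(x)$. Let $h_n(x)\colon\Gamma_n\to D_n$ be the function $\gamma\mapsto\gamma(\sigma_n(x))\res n$. The map $f_n=(g_n,h_n)$ is Borel, has small range, and is constant on $F_n$-classes. Thus $x\mathrel{E}y$ implies $f_n(x)=f_n(y)$ for all large $n$.

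Conversely, suppose that $f_n(x)=f_n(y)$ for all $n\geq k$. For $n>k$, the element $\gamma=g_k(x)\cdots g_{n-1}(x)$ of $\Gamma_n$ sends $\sigma_n(x)$ to $\sigma_k(x)$ and $\sigma_n(y)$ to $\sigma_k(y)$. Hence
\[
\sigma_k(x)\res n=h_n(x)(\gamma)=h_n(y)(\gamma)=\sigma_k(y)\res n.
\]
So $x\mathrel{F_k}y$, and $x=y$ if $k=0$. To obtain the embedding, code $f_n(x)$ by an ordinal below $\lambda_{i_n}$, for suitable $i_0<i_1<\dotsb$, place this ordinal at coordinate $i_n$, and fill the other coordinates with $0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}(i). Since $E_0$ is itself locally $\lambda$, it also shows that the smoothness of $E_0$ does not depend on the sequence $(\lambda_n)_n$.

\subsection{A Glimm-Effros theorem}

\begin{defin}
A subset of $C$ is \markdef{sparse} if it is covered by $\lambda$-many Borel partial transversals of $E_0$. A \markdef{block product} is a set of the form
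\[
\{p_0\conc p_1\conc p_2\conc\dotsb\mid\forall n\,(p_n\in P_n)\},
\]
where $0=m_0<m_1<\dotsb$ and $P_n\subseteq\prod_{m_n\leq i<m_{n+1}}\lambda_i$ has size $\lambda_n$.
\end{defin}

Sparse sets are closed under unions of size $\lambda$ and under saturation. By Lemma~\ref{lem:smooth}, a Borel set $B$ is sparse if and only if $E_0\res B$ is smooth.

\begin{proposition}\label{prop:block}
Every Borel set $B\subseteq C$ which is not sparse contains a block product.
\end{proposition}

\begin{proof}
Let $f\colon F\to B$ be a continuous bijection with $F\subseteq C$ closed. The sets $B_w=f(F\cap\Nbhd_w)$ are Borel. For $s\in D_m$ and $x\in C$, let $s*x$ be obtained from $x$ by replacing its first $m$ entries with $s$.

We choose $m_n$ and $P_n$ recursively. Let $S_n\subseteq D_{m_n}$ be the set of concatenations $p_0\conc\dotsb\conc p_{n-1}$ with $p_k\in P_k$. We also choose $w_s\in D_n$ for $s\in S_n$, with $w_s\subseteq w_{s\conc p}$, in such a way that
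\[
A_n=\{x\in C\mid\forall s\in S_n\,(s*x\in B_{w_s})\}
\]
is not sparse. Initially $A_0=B$.

Suppose that $A_n$ is given. For $m>m_n$ and $P\subseteq\prod_{m_n\leq i<m}\lambda_i$ of size $\lambda_n$, let
\[
A(m,P)=\{x\in C\mid\forall s\in S_n\,\forall p\in P\,((s\conc p)*x\in B_{w_s})\}.
\]
There are $\lambda$-many such sets, so their union $N$ is Borel. If $x\notin N$, then for every $m>m_n$ the set
\[
\{y\res[m_n,m)\mid y\in A_n\text{ agrees with $x$ from $m$ on}\}
\]
has size less than $\lambda_n$: indeed, a subset $P$ of that size would give $x\in A(m,P)$. Hence $A_n\setminus N$ meets each $E_0$-class in a small set, and it is sparse by Lemma~\ref{lem:smooth}. It follows that some $A(m,P)$ is not sparse. Set $m_{n+1}=m$ and $P_n=P$. The ways of choosing the sequences $w_{s\conc p}\supseteq w_s$ form a small set, and the corresponding sets $A_{n+1}$ cover $A(m,P)$. So one of them is not sparse.

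Let $x$ belong to the resulting block product, and let $w=\bigcup_nw_{x\res m_n}$. Since $A_n\neq\emptyset$, there is $v_n\in F\cap\Nbhd_{w\res n}$ with $f(v_n)\supseteq x\res m_n$. Thus $w\in F$ and $x=f(w)\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
By Proposition~\ref{prop:embed}, $E$ is isomorphic to $E_0\res B$ for some Borel set $B$. If $E$ is not smooth, then $B$ contains a block product, and any bijections $\lambda_n\to P_n$ induce an embedding of $E_0$ into $E_0\res B$.
\end{proof}

\subsection{Classification up to isomorphism}

\begin{lemma}\label{lem:sizes}
For each cardinal $\kappa\leq\lambda$, the set $X_\kappa=\{x\mid|[x]_E|=\kappa\}$ is Borel. If $T$ is a Borel transversal, then there is a Borel bijection $(T\cap X_\kappa)\times\kappa\to X_\kappa$ mapping each $\{x\}\times\kappa$ onto $[x]_E$.
\end{lemma}

\begin{proof}
Let $e(x)=\{\alpha<\lambda\mid\forall\beta<\alpha\,(\gamma_\beta(x)\neq\gamma_\alpha(x))\}$, so that $\alpha\mapsto\gamma_\alpha(x)$ is a bijection from $e(x)$ onto $[x]_E$. For $\alpha<\lambda$, the map $x\mapsto\ot(e(x)\cap\alpha)$ is Borel by Fact~\ref{fct:small}. Hence so is $x\mapsto\ot(e(x))=\sup_n\ot(e(x)\cap\lambda_n)$, which proves the first part. For the second, fix a bijection $|\delta|\to\delta$ for each $\delta\leq\lambda$, and compose it with the increasing enumeration of $e(x)$ when $\ot(e(x))=\delta$.
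\end{proof}

\begin{lemma}\label{lem:compress}
If all $E$-classes have size $\lambda$, then there is a Borel injection $\iota\colon X\times\lambda\to X$ such that $\iota(x,\alpha)\mathrel{E}x$ for all $x$ and $\alpha$.
\end{lemma}

\begin{proof}
Fix an infinite cardinal $\theta<\lambda$. Let $n(x)$ be least such that $|[x]_{F_{n(x)}}|\geq\theta$; this is a Borel function by Lemma~\ref{lem:sizes}. Let $Y$ be the Borel set of those $x$ such that $n(\cdot)$ is constant on $[x]_{F_{n(x)}}$. It meets every $E$-class, since it contains the points where $n(\cdot)$ attains its minimum on the class.

For $x\in Y$, set $r(x)=\sigma_{n(x)}(x)$. For $x\notin Y$, set $r(x)=r(\gamma_\alpha(x))$, where $\alpha$ is least with $\gamma_\alpha(x)\in Y$. The nonempty fibers of $r$ are the classes of a smooth subrelation of $E$, and they have size at least $\theta$. Applying Lemma~\ref{lem:sizes} to this subrelation, and using $\kappa\cdot\theta=\kappa$ for $\kappa\geq\theta$, we get a Borel injection $\iota_\theta\colon X\times\theta\to X$ with $\iota_\theta(x,\alpha)\mathrel{E}x$. Now let $\iota(x,\alpha)=\iota_\omega(\iota_{\lambda_n}(x,\alpha),n)$, where $n$ is least with $\alpha<\lambda_n$.
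\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iii)]
Only sufficiency needs a proof. The smooth case follows from Lemma~\ref{lem:sizes} and Fact~\ref{fct:basic}(i). The restriction of a relation to the union of its small classes is always smooth. So we may assume that $E$ on $X$ and $F$ on $Y$ are non-smooth, and that all their classes have size $\lambda$.

By parts (i) and (ii), there is an embedding $f$ of $E$ into $F$. Let $Z=[f(X)]_F$, and let $\{\gamma'_\alpha\mid\alpha<\lambda\}$ be a group inducing $F$. For $y\in Z$, set
\[
g(y)=\iota\big(f^{-1}(\gamma'_\alpha(y)),\alpha\big),
\]
where $\alpha$ is least with $\gamma'_\alpha(y)\in f(X)$. Then $g\colon Z\to X$ is a Borel injection, and $f$ and $g$ induce mutually inverse maps on classes. The Schr\"oder-Bernstein construction gives a Borel bijection $X\to Z$ agreeing at each point with $f$ or $g^{-1}$. It is an isomorphism between $E$ and $F\res Z$.

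Thus $E$ is isomorphic to the restriction of $F$ to an invariant Borel set, and by symmetry the converse holds too. Apply the Schr\"oder-Bernstein construction to these two isomorphisms. All the sets occurring in it are invariant, so it yields an isomorphism between $E$ and $F$.
\end{proof}

\section{When is $E_0$ smooth?}\label{sec:smooth}

\subsection{Lower bounds}

Decreasing chains of Skolem hulls are familiar from the study of free subsets~\cite{DP,Koe}. Here we can also close the hulls under bounded countable sequences, because this is a Borel operation. This is why no restriction on $\lambda$ is needed.

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
By Lemma~\ref{lem:smooth} and Proposition~\ref{prop:embed}, it is enough to assume that $E_0$ is not smooth and to prove that $0^\sharp$ exists.

Fix a bijection $b\colon\lambda\to H_\lambda$ and Skolem functions for $(H_\lambda,\in,b)$. For $x\in C$, let $M_n(x)$ be the least subset of $H_\lambda$ which contains $x(i)$ for all $i\geq n$, is closed under the Skolem functions, and contains every $\omega$-sequence of its elements that belongs to $H_\lambda$. It is built in $\omega_1$ steps and has size at most $2^{\aleph_0}$. By induction on the steps, the set $\{x\mid u\in M_n(x)\}$ is Borel for each $u\in H_\lambda$. Clearly $M_{n+1}(x)\subseteq M_n(x)$.

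Consider the Borel set $B=\{x\mid\forall n\,(M_n(x)=M_0(x))\}$. If $x,y\in B$ are $E_0$-equivalent, then $M_0(x)=M_0(y)$, so $y\in\pre{\omega}{M_0(x)}$. Thus $B$ meets each class in a small set, and $[B]_{E_0}$ is sparse. Pick $x\notin[B]_{E_0}$, and write $M_n=M_n(x)$. The sequence $(M_n)_n$ is not eventually constant, as otherwise replacing finitely many entries of $x$ by $0$ would give a point of $B$. On the other hand, $\ot(M_n\cap\lambda)$ is eventually constant. So there are $n$ and $\alpha$ such that
\[
M_{n+1}\subsetneq M_n\quad\text{and}\quad\ot(M_{n+1}\cap\lambda)=\ot(M_n\cap\lambda)=\alpha.
\]
Because of $b$, we also have $M_{n+1}\cap\lambda\neq M_n\cap\lambda$.

By condensation, there are elementary embeddings $\sigma,\tau\colon L_\alpha\to L_\lambda$ with ranges $M_{n+1}\cap L_\lambda$ and $M_n\cap L_\lambda$, respectively. Then $j=\tau^{-1}\circ\sigma\colon L_\alpha\to L_\alpha$ is elementary and has a critical point $\nu$. As $\lambda$ is a limit cardinal, $\beta=(\nu^+)^{L_\alpha}$ exists, and $L_\beta$ satisfies $\ZFC$ without Power Set. Let
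\[
U=\{A\in L_\beta\mid A\subseteq\nu\wedge\nu\in j(A)\}.
\]
This is a normal $L_\beta$-ultrafilter. It is weakly amenable because $j$ maps $L_\alpha$ into itself.

We check that any sets $A_k\in U$, $k\in\omega$, have a common element. The sets $\sigma(A_k)$ are subsets of $\sigma(\nu)<\lambda$, so the sequence $(\sigma(A_k))_k$ belongs to $M_{n+1}$. Its intersection contains $\tau(\nu)$. By elementarity, it contains some $\sigma(\xi)$, and then $\xi\in\bigcap_kA_k$.

By a theorem of Kunen, such an ultrafilter is iterable, and the critical points of the iteration are indiscernibles for the last iterate~\cite[\S19]{Kan}. The $\omega_1$-th iterate is therefore a limit level of $L$ with uncountably many indiscernibles. Hence $0^\sharp$ exists~\cite[\S9]{Kan}.
\end{proof}

A subset of a structure is \markdef{free} if none of its elements belongs to the substructure generated by the others.

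\begin{proposition}\label{prop:free}
If $E_0$ is not smooth, then every structure in a countable language whose domain contains $\lambda$ has an infinite free subset of $\lambda$.
\end{proposition}

\begin{proof}
Color $x\in C$ by the set of true equations $x(i)=t(x(j_1),\dotsc,x(j_k))$, where $t$ ranges over terms. There are at most $2^{\aleph_0}$-many colors, and each color class is closed. So one of them contains a block product $P$. Choose $i_n$ in the $n$-th block so that the elements of $P_n$ do not all agree at $i_n$, and fix $x\in P$. No equation expresses $x(i_n)$ in terms of the $x(i_m)$ with $m\neq n$, since it would remain true after any change of the $n$-th block within $P_n$. So the $x(i_n)$ are distinct and form a free set.
\end{proof}

Koepke~\cite{Koe} proved that for $\lambda=\aleph_\omega$ the conclusion of Proposition~\ref{prop:free} yields an inner model with a measurable cardinal. Together with Proposition~\ref{prop:embed}, this gives the lower bound in Theorem~\ref{thm:C}(iii).

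\subsection{Upper bounds}

A \markdef{box} is a product $H=\prod_nH_n$ with $\emptyset\neq H_n\subseteq\lambda_n$. We write $x\in^*H$ and $H'\subseteq^*H$ when the corresponding relation holds at all but finitely many coordinates. Let
\[
H[x,n]=\{y\in C\mid y\res n=x\res n\wedge\forall m\geq n\,(y(m)\in H_m)\}.
\]
The box $H$ \markdef{decides} $B\subseteq C$ if, for every $x\in^*H$ and all large $n$, the set $H[x,n]$ is contained in $B$ or disjoint from it. In this case every box $H'\subseteq^*H$ decides $B$ too.

\begin{lemma}\label{lem:criterion}
Let $\QQ$ be a nonempty preorder in which the intersection of $\lambda$-many dense open sets is dense. Let $q\mapsto H(q)$ assign boxes with infinite factors, so that $q'\leq q$ implies $H(q')\subseteq^*H(q)$. Suppose that $\Delta_B=\{q\mid H(q)\text{ decides }B\}$ is dense for every open $B\subseteq C$. Then $E_0$ is not smooth.
\end{lemma}

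\begin{proof}
We first show that $\Delta_B$ is dense for every Borel set $B$. Complements are immediate. Let $B=\bigcup_{\xi<\lambda}B_\xi$ with each $\Delta_{B_\xi}$ dense. Below any given condition, find $q$ such that $H=H(q)$ decides all the $B_\xi$. For $e\in\omega$, let
\[
O_e=\bigcup\{\Nbhd_{y\res n}\mid y\in C\wedge n\geq e\wedge H[y,n]\subseteq B\}.
\]
If $x(m)\in H_m$ for all $m\geq e$, then $x\in B\iff x\in O_e$. Find $q'\leq q$ such that $H'=H(q')$ decides all the $O_e$. Given $x\in^*H'$, choose $e$ with $x(m)\in H'_m\subseteq H_m$ for all $m\geq e$. Then $B$ and $O_e$ agree on $H'[x,n]$ for all $n\geq e$. Hence $H'$ decides $B$.

Now suppose that $C$ is a union of Borel partial transversals $T_\xi$, $\xi<\lambda$. Let $H=H(q)$ decide all of them, and pick $x\in H$ and $\xi$ with $x\in T_\xi$. Then $H[x,n]\subseteq T_\xi$ for some $n$. But $H[x,n]$ contains distinct $E_0$-equivalent points.
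\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
We may assume that each $\lambda_n$ carries a normal measure $U_n$. Let $\QQ$ consist of the boxes with $H_n\in U_n$ for all $n$, ordered by $\subseteq^*$. Any conditions $H^\xi$, $\xi<\lambda$, have a lower bound, whose $n$-th factor for $n>0$ is $\bigcap_{\xi<\lambda_{n-1}}H^\xi_n$.

Let $O$ be open, and for $s\in D_m$ let $f_m(s)$ be the truth value of ``$\Nbhd_s\subseteq O$''. A box $H$ decides $O$ as soon as
\begin{equation}\label{eq:hom}
f_m\text{ is constant on }\{s\}\times\prod\nolimits_{n\leq i<m}H_i\quad\text{for all $n<m$ and $s\in D_n$}.
\end{equation}
We shrink a given condition to one satisfying~\eqref{eq:hom}, treating $m=1,2,\dotsc$ in turn and, for each $m$, the values $n=m-1,\dotsc,0$. When we reach $(m,n)$, the value $f_m(s\conc a\conc u)$ is already independent of $u\in\prod_{n<i<m}H_i$. So each $a<\lambda_n$ determines a function $D_n\to2$, and we shrink $H_n$ to make this function independent of $a$. After these $\omega$-many steps we take intersections. Lemma~\ref{lem:criterion} now applies.
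\end{proof}

For the upper bound in (iii) we collapse the cardinals between the points of a Prikry sequence, as in~\cite{Koe} (see also~\cite{Sh80}). We take the Prikry sequence from an iterated ultrapower, so that the previous proof can be repeated using measures external to the model.

\begin{theorem}\label{thm:alephomega}
If there is a measurable cardinal, then some forcing extension has an inner model of $\ZFC$ in which $\aleph_\omega$ is strong limit and $E_0$ is not smooth for $\lambda=\aleph_\omega$.
\end{theorem}

\begin{proof}
Let $(M_n,U_n,\kappa_n)_{n\in\omega}$ be the iteration of $V$ by a normal measure, so that $U_n$ is a normal measure on $\kappa_n$ in $M_n$. Set $\lambda=\sup_n\kappa_n$, $\lambda_n=\kappa_n$ and $\kappa_{-1}=\omega$. By the Bukovsk\'y-Dehornoy theorem~\cite{Buk,Deh}, $W=\bigcap_nM_n$ is the Prikry extension $M_\omega[(\kappa_n)_n]$ of the $\omega$-th iterate. In particular, $W\models\ZFC$. It is closed under $\omega$-sequences, and has the same $V_{\kappa_n+1}$ as $M_n$.

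Let $\mathcal H$ consist of the sequences $(A_n)_n$ such that each $A_n\in W$ is an unbounded subset of $\kappa_n$, and $A_n\in U_n$ for all large $n$. This set belongs to every $M_k$, hence to $W$.

In $W$, let $\PP$ be the full support iteration of the Levy collapses $\PP_n=\mathrm{Col}(\kappa_{n-1}^+,{<}\kappa_n)$. Let $G$ be $\PP$-generic over $V$, with components $G_n$, and let $W_n=W[G_0,\dotsc,G_{n-1}]$. We use the following standard facts.
\begin{itemize}[leftmargin=2pc]
\item $W_n$ is closed under $\kappa_{n-1}$-sequences in $W[G]$. In $W[G]$ we have $2^{\kappa_{n-1}}=\kappa_{n-1}^+$ and $\kappa_n=\kappa_{n-1}^{++}$, so $\lambda=\aleph_\omega$ is strong limit.
\item $\PP$ is countably closed in $V$. Hence $W$ and $W[G]$ are closed under $\omega$-sequences in $V[G]$, and each $U_n$ remains closed under countable intersections.
\item By the L\'evy-Solovay theorem, $U_n$ generates a normal measure in $M_n[G_0,\dotsc,G_{n-1}]$, and this model has the same $V_{\kappa_n+1}$ as $W_n$.
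\end{itemize}

The \markdef{support} of a condition in $\PP_n$ is the set of ordinals below $\kappa_n$ whose collapse it mentions. Let $Q_n$ be the set of functions $q\colon\kappa_n\to\PP_n$ in $W_n$ such that $q(a)$ has support in $[a,\kappa_n)$, ordered pointwise. In $W[G]$, decreasing sequences in $Q_n$ of length at most $\kappa_{n-1}$ have greatest lower bounds. For $q\in Q_n$ and an unbounded set $A\subseteq\kappa_n$ in $W$, the set
\[
H(q,A)=\{a\in A\mid q(a)\in G_n\}
\]
is unbounded by genericity. The next claim is Laver's argument for ideals in Levy collapses.

\begin{claim}\label{claim:Laver}
Let $q\in Q_n$, and let $c\colon\kappa_n\to\kappa_{n-1}^+$ belong to $W[G]$. Then $c$ is constant on $H(q',A)$ for some $q'\leq q$ and $A\in U_n$.
\end{claim}

\begin{proof}[Proof of the claim]
We have $c\in W_n[G_n]$. Let $\dot c\in W_n$ be a name for it, forced to be such a function, and let $p\in\PP_n$. Working in $W_n$, for each $a$ above the support of $p$ choose $r_a\leq p\cup q(a)$ deciding $\dot c(a)$. Let $q'(a)$ be the part of $r_a$ with support in $[a,\kappa_n)$; for the other $a$, let $q'(a)=q(a)$. If $a$ is inaccessible and large enough, the remaining part of $r_a$ belongs to $V_a$. By normality, there is $A\in U_n$ on which this part is a constant $r\leq p$ and the decided value is constant too. Then $r$ forces that $\dot c$ is constant on $H(q',A)$. The conditions $r$ with this property, for some $q'$ and $A$, form a dense set in $V[G_0,\dotsc,G_{n-1}]$. So one of them is in $G_n$.
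\end{proof}

In $W[G]$, let $\QQ=(\prod_nQ_n)\times\mathcal H$, where $(q',A')\leq(q,A)$ if $q'_n\leq q_n$ and $A'_n\subseteq A_n$ for all large $n$. Assign to $(q,A)$ the box $\prod_nH(q_n,A_n)$. We verify the hypotheses of Lemma~\ref{lem:criterion} in $W[G]$.

First, any $A^\xi\in\mathcal H$, $\xi<\lambda$, forming a sequence in $W[G]$ have a lower bound in $\mathcal H$. Indeed, $(A^\xi_n)_{\xi<\kappa_{n-1}}$ belongs to $W_n$, so some $A_n\in U_n$ is contained in all of its terms which are in $U_n$. The sequence $(A_n)_n$ belongs to $W$ by closure under $\omega$-sequences.

Next, let $\Delta_\xi$, $\xi<\lambda$, be dense open sets, and let $(q^0,A^0)\in\QQ$. Build $(q^\xi)_{\xi\leq\lambda}$, decreasing at every coordinate, together with $A^{\xi+1}\in\mathcal H$, so that $(q^{\xi+1},A^{\xi+1})\in\Delta_\xi$ and $q^{\xi+1}_n=q^\xi_n$ whenever $\kappa_{n-1}\leq\xi$. Successor steps are possible because changing finitely many coordinates gives an equivalent condition. At limit steps we take greatest lower bounds, which exist because coordinate $n$ changes only before stage $\kappa_{n-1}$. If $A$ is a lower bound for $A^0$ and all the $A^{\xi+1}$, then $(q^\lambda,A)$ extends $(q^0,A^0)$ and belongs to $\bigcap_\xi\Delta_\xi$.

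Finally, let $O\in W[G]$ be open and $(q,A)\in\QQ$. After a finite change, we may assume that $A_n\in U_n$ for all $n$. Working in $V[G]$, carry out the construction leading to~\eqref{eq:hom}. Each step involves a coloring of some $\kappa_n$ which belongs to $W[G]$ and has at most $\kappa_{n-1}^+$-many colors there, so Claim~\ref{claim:Laver} performs it. There are $\omega$-many steps. Hence we can take lower bounds at each coordinate, and the resulting pair belongs to $W[G]$. It is a condition below $(q,A)$ whose box decides $O$.
\end{proof}

This completes the proof of Theorem~\ref{thm:C}.

\section{Further results}\label{sec:further}

\subsection{Directed unions}

\begin{proof}[Proof of Theorem~\ref{thm:D}(i)]
By Fact~\ref{fct:basic}(i), an intersection of at most $\lambda$-many smooth relations is smooth. Every infinite directed set is the union of a well-ordered chain of directed subsets of smaller size (Iwamura's lemma). By induction on the size of the family, it is thus enough to consider an increasing union $E=\bigcup_{\xi<\theta}R_\xi$, with $\theta<\lambda$ an infinite regular cardinal. Let $f_\xi\colon X\to C$ witness that $R_\xi$ is smooth.

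If $\theta=\omega$, then $E$ is the intersection over $k\in\pre{\omega}{\omega}$ of the relations
\[
f_n(x)\res k(n)=f_n(y)\res k(n)\quad\text{for all large }n.
\]
Each of them is Borel reducible to $E_0$, hence smooth. If $\theta>\omega$, then $E$ is the intersection over $m\in\omega$ of the relations
\[
f_\xi(x)\res m=f_\xi(y)\res m\quad\text{for all large }\xi<\theta.
\]
Each of them is smooth by Fact~\ref{fct:small}.
\end{proof}

For example, if $0^\sharp$ does not exist, then equality modulo any filter on $\omega$ is a smooth relation on $\pre{\omega}{C}$.

\subsection{Silver's dichotomy}

A box $H$ is \markdef{wide} if $\sup_n|H_n|=\lambda$.

\begin{lemma}\label{lem:rect}
Assume that $E_0$ is not smooth. If $H^0,H^1$ are wide boxes, then every Borel map $c\colon H^0\times H^1\to\lambda$ is constant on a product of two wide boxes. In particular, every Borel map from a wide box to $\lambda$ is constant on a wide box.
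\end{lemma}

\begin{proof}
We may assume that $c$ has small range: for the general case, first make constant the least $k$ with $c(y^0,y^1)<\lambda_k$. Fix maps $\pi^e_j\colon\lambda\to H^e_j$ which are injective on the cardinal $|H^e_j|$. Given a pair $\rho=((i_n)_n,(j_n)_n)$ of strictly increasing sequences of natural numbers and $x\in C$, define $x^\rho=(y^0,y^1)\in H^0\times H^1$ as follows. If $n\equiv e\pmod2$, let $y^e(j_n)=\pi^e_{j_n}(x(i_n))$. At all other coordinates $j$, let $y^e(j)=\pi^e_j(0)$.

The map $x\mapsto(c(x^\rho))_\rho$ is Borel with small range. By Proposition~\ref{prop:block}, it is constant on a block product $P$. Choose $i_n$ in the $n$-th block so that the elements of $P_n$ take $\lambda_n$-many values at $i_n$. Then choose $j_0<j_1<\dotsb$ so that $|H^e_{j_n}|\geq\lambda_{i_n}$ when $n\equiv e\pmod2$. For this $\rho$, the set $\{x^\rho\mid x\in P\}$ is as required.
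\end{proof}

An \markdef{edge} is a pair of sequences of the same length which differ in exactly one place. The next lemma is an instance of the method of~\cite{Mil}; compare with~\cite{DS}.

\begin{lemma}\label{lem:edges}
If $E$ is a Borel equivalence relation with more than $\lambda$-many classes on a standard space $X$, then some Borel map $\varphi\colon C\to X$ sends all edges to inequivalent pairs.
\end{lemma}

\begin{proof}
Pulling $E$ back along a Borel surjection, we may assume that $X=C$. Let $K\subseteq C^3$ be a closed set projecting onto $C^2\setminus E$. In this proof, a set $\A\subseteq\pre{D_n}{C}$ is positive if, for every union $N$ of at most $\lambda$-many classes, some member of $\A$ has no entry in $N$.

We choose $u_s\in D_n$ for $s\in D_n$, and $v_{s,t}\in D_n$ for edges $(s,t)$ in $D_n$. We require that $u_s\subseteq u_{s\conc i}$, that $v_{s,t}\subseteq v_{s\conc i,t\conc i}$, and that the following set $\A_n$ be positive: it consists of all $(x_s)_{s\in D_n}$ such that $u_s\subseteq x_s$ for all $s$, and for every edge $(s,t)$ there is $w\supseteq v_{s,t}$ with $(x_s,x_t,w)\in K$.

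By hypothesis, $\A_0$ is positive. Given $\A_n$, consider the families $(x_t)_{t\in D_{n+1}}$ such that $(x_{s\conc i})_s\in\A_n$ for each $i<\lambda_n$, and $x_{s\conc i}$, $x_{s\conc j}$ are inequivalent for $i\neq j$. They form a positive set: given $N$, choose the $\lambda_n$-many members of $\A_n$ successively, avoiding $N$ and all the classes already used. This set is covered by the fewer than $\lambda$-many candidates for $\A_{n+1}$, so one of these is positive.

Let $\varphi(a)=\bigcup_nu_{a\res n}$. If $(a,b)$ is an edge, let $w$ be the union of the $v_{a\res n,b\res n}$ for large $n$. Then $(\varphi(a),\varphi(b),w)\in K$ because $K$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(ii)]
Call a subset of $X$ \markdef{large} if it meets more than $\lambda$-many $E$-classes.

\setcounter{claim}{0}
\begin{claim}
For every large Borel set $B$ and every infinite cardinal $\theta<\lambda$, there are $\theta$-many large Borel subsets of $B$ with pairwise disjoint saturations.
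\end{claim}

\begin{proof}[Proof of the claim]
Let $\varphi\colon C\to B$ be given by Lemma~\ref{lem:edges}. By Lemma~\ref{lem:rect}, the truth value of $\varphi(x)\mathrel{E}\varphi(y)$ is constant on a product $H^0\times H^1$ of wide boxes. This value is ``false'', since $H^0$ contains an edge. Moreover, each $\varphi(H^e)$ is large. Otherwise Lemma~\ref{lem:rect} would give a wide box mapped into a single class, although it contains an edge. By Fact~\ref{fct:basic}(v), $B$ splits into two large Borel sets with disjoint saturations.

We iterate this, following an argument of Tarski. Define $B_u$ for $u\in\pre{\leq\theta}{2}$, starting from $B_\emptyset=B$ and taking intersections at limit levels. If $B_u$ is large, split it as above into $B_{u\conc0}$ and $B_{u\conc1}$; otherwise split it into itself and $\emptyset$. Since $2^\theta<\lambda$, some $B_u$ with $u\in\pre{\theta}{2}$ is large. The sets $B_{(u\res\alpha)\conc(1-u(\alpha))}$, for $\alpha<\theta$, are as required.
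\end{proof}

We now build large Borel sets $Y_s$ for $s\in\bigcup_nD_n$, together with continuous bijections $g_s\colon Z_s\to Y_s$ from closed subsets of $C$. Let $Y_\emptyset=X$. Given $Y_s$ with $s\in D_n$, partition it according to the values $g_r^{-1}(y)\res n$ for $r\subseteq s$. One of the pieces is large. Apply the claim to it to get the sets $Y_{s\conc i}$, $i<\lambda_n$.

For $b\in C$, pick $y_k\in Y_{b\res k}$ for each $k$. For every $r\subseteq b$, the sequence $(g_r^{-1}(y_k))_{k\geq\lh(r)}$ converges in $Z_r$. Hence $(y_k)_k$ converges to a point $\psi(b)\in\bigcap_kY_{b\res k}$. The map $\psi$ is continuous because $b\res n$ determines $g_\emptyset^{-1}(\psi(b))\res n$. By construction, it sends distinct points to inequivalent points.
\end{proof}

In particular, Silver's dichotomy for $\aleph_\omega$-Borel equivalence relations holds in the model of Theorem~\ref{thm:alephomega}. We do not know whether the hypothesis of Theorem~\ref{thm:D}(ii) can be removed, nor whether the non-smoothness of $E_0$ at an arbitrary $\lambda$ yields an inner model with a measurable cardinal.

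\end{document}
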